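# Access Interpolation in Linear Size from Unrestricted Clausal Tableaux

Claude

*Autonomous unpublished manuscript*

**Abstract.** Access interpolants are Craig-Lyndon interpolants with relativized quantifiers that respect the binding patterns of the inputs. Wernhard showed how to extract them from closed clausal tableaux of a restricted shape. Other tableaux first have to be restructured, which is not a polynomial operation. We remove all shape restrictions: from any closed clausal tableau with $n$ nodes we compute, in polynomial time, an access interpolant with at most $n+2$ distinct subformulas. Two lower bounds delimit this result. First, sharing of subformulas is necessary, since written as a tree the smallest access interpolant can have size $2^{\Omega(n)}$. Second, the result does not extend to resolution. There are inputs with polynomial-size ground resolution refutations, and with polynomial-size Craig-Lyndon interpolants, whose access interpolants all have exponentially many distinct subformulas.

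## 1 Introduction

Let $F$ and $G$ be first-order sentences whose quantifiers are relativized by atoms, as in $\forall x\,(\lnot r(x)\lor\exists y\,(s(x,y)\land\top))$. Each quantifier can be read as a database access, where some arguments of the atom are supplied and the others are returned. The access interpolation theorem of Benedikt, Leblay, ten Cate and Tsamoura [3] says that if $F\models G$, then some interpolant uses only accesses licensed by $F$ and $G$. It is the basis for computing query plans from proofs [2,3,6].

The construction in [3] uses non-clausal tableaux, whereas automated provers work with clauses. Wernhard [14] bridged this gap. His extraction theorem applies to *ACI-tableaux*: closed clausal tableaux that are regular, satisfy a contiguity condition, and have negative literals only at leaves. Goal-oriented provers do not produce this shape. Their proofs are restructured by a procedure that copies subtableaux. The procedure was later developed into the *hyper conversion* for range-restricted and Horn interpolation, where it is noted not to be polynomial [16,17]. The conclusion of [14] asks whether the cost of the conversion is inherent, and whether clausal tableaux are in some substantial sense better suited to interpolation than resolution.

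We answer both questions for access interpolation. The contributions are as follows.

1. An access interpolant with at most $n+2$ distinct subformulas can be extracted in polynomial time from *every* closed clausal tableau with $n$ nodes (Theorem 15). This is optimal up to a constant factor. The method applies to arbitrary range-restricted clause sets that share no function symbols other than constants (Theorem 10).
2. The worst-case size of the smallest access interpolant written as a tree is $2^{\Theta(n)}$ (Theorem 18). Every conversion to ACI-tableaux is therefore exponential (Corollary 19). The cost is inherent in the restricted tableaux, but interpolation with sharing need not pay it.
3. No polynomial bound holds for ground resolution, even with sharing (Theorem 22). This lower bound is unconditional. It separates access interpolation from Craig-Lyndon interpolation, which is feasible for ground resolution.

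Sections 2 and 3 fix the terminology. Section 4 presents the extraction and proves it correct. Sections 5 and 6 contain the lower bounds. Section 7 discusses related work, Sect. 8 refinements and open issues, and Sect. 9 concludes.

## 2 Notation and Basic Terminology

We work in first-order logic without equality. Function symbols of positive arity are called *proper*. The *size* of a sentence or a resolution proof is its number of symbol occurrences. The next two definitions follow [3,14].

**Definition 1 (RQFO Formula, Binding Pattern).** *RQFO formulas* are generated by
$$E::=\top\mid\bot\mid E\land E\mid E\lor E\mid\forall\vec v\,(\lnot A\lor E)\mid\exists\vec v\,(A\land E).$$
The *guard* $A=r(t_1,\dots,t_k)$ is an atom whose arguments are variables or constants, and $\vec v$ is a possibly empty set of variables of $A$. With $I=\{i\mid t_i\notin\vec v\}$, the *binding pattern* of the quantifier is $\langle -,r,I\rangle$ if it is universal and $\langle +,r,I\rangle$ if it is existential. A pattern $\langle s,r,I\rangle$ is *covered* by $\langle s,r,I'\rangle$ if $I'\subseteq I$. We write $\lnot E$ for the RQFO formula obtained by pushing the negation inwards.

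**Definition 2 (Access Interpolant).** An *access interpolant* of RQFO sentences $F$ and $G$ is an RQFO sentence $H$ such that:

1. $F\models H\models G$.
2. A predicate occurs in $H$ only with polarities with which it occurs in both $F$ and $G$.
3. Each existential pattern of $H$ is covered by a pattern of $G$, and each universal pattern of $H$ by a pattern of $F$.
4. Each constant of $H$ occurs in both $F$ and $G$.

A first-order sentence that satisfies 1, 2 and 4 is a *Craig-Lyndon interpolant*.

**Definition 3 (Tree Size, Dag Size).** The *tree size* of a formula is its number of subformula occurrences. Its *dag size* is its number of distinct subformulas. Guards count as part of their quantifiers.

Only syntactically identical subformulas are identified, so sharing involves no renaming or substitution. A formula of dag size $d$ has tree size less than $2^d$.

## 3 Range-Restricted Clauses and Clausal Tableaux

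Input clauses are nonempty and are written
$$\lnot A_1\lor\dots\lor\lnot A_k\lor B_1\lor\dots\lor B_m$$
with atoms $A_i,B_j$. The order of the negative literals is fixed. Clause sets are finite and stand for their universal closures.

**Definition 4 (Range-Restricted Clause, Mode).** A clause is *range-restricted* if each of its variables occurs in some $A_i$. An argument position of $A_i$ is an *output position* if it holds a variable that does not occur in $A_1,\dots,A_{i-1}$. Otherwise it is an *input position*. The *mode* of $\lnot A_i$ is the pair of its predicate and its set of input positions.

We use two *sides* $\mathsf L$ and $\mathsf R$, and write $\bar S$ for the side opposite to $S$.

**Definition 5 (Closed Tableau).** A *tableau* for clause sets $\Phi_{\mathsf L},\Phi_{\mathsf R}$ is a finite ordered tree whose non-root nodes $N$ carry a ground literal and a side $\mathrm{side}(N)$. The children of an inner node have a common side $S$, and their literals form an instance of a designated clause of $\Phi_S$. The tableau is *closed* if each leaf $N$ has an ancestor $\mathrm{tgt}(N)$ with the complementary literal.

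A node is *positive* or *negative* according to its literal. The root is not counted among the nodes. A closed tableau with free variables is made ground by replacing all variables with a fresh constant.

We use the clausification of [14].

**Definition 6 (Definitional Clausification).** Let $E$ be an RQFO sentence. For each subformula occurrence $p$ let $D_p=d_p(\vec x_p)$, where $d_p$ is a fresh *definer* predicate and $\vec x_p$ lists the free variables of the subformula. Let $p1,p2$ be the immediate subformula occurrences of $p$, and let $\varepsilon$ be $E$ itself. The set $\mathrm{cl}(E)$ consists of $D_\varepsilon$ and the following clauses.

| Subformula at $p$ | Clauses |
|---|---|
| $\top$ | none |
| $\bot$ | $\lnot D_p$ |
| $E_1\land E_2$ | $\lnot D_p\lor D_{p1}$ and $\lnot D_p\lor D_{p2}$ |
| $E_1\lor E_2$ | $\lnot D_p\lor D_{p1}\lor D_{p2}$ |
| $\forall\vec v\,(\lnot A\lor E_1)$ | $\lnot D_p\lor\lnot A\lor D_{p1}$ |
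| $\exists\vec v\,(A\land E_1)$ | $\lnot D_p\lor A\sigma_p$ and $\lnot D_p\lor D_{p1}\sigma_p$ |

Here $\sigma_p$ maps each $v\in\vec v$ to $f_{p,v}(\vec x_p)$, with a fresh Skolem function $f_{p,v}$. A tableau or refutation *for $F$ and $G$* is one for $\Phi_{\mathsf L}=\mathrm{cl}(F)$ and $\Phi_{\mathsf R}=\mathrm{cl}(\lnot G)$, formed with disjoint fresh symbols.

**Proposition 7 (Properties of the Clausification).** The clauses of $\mathrm{cl}(E)$ are range-restricted, and every model of $E$ expands to a model of $\mathrm{cl}(E)$. A predicate $r$ that is not a definer has the same polarities in $\mathrm{cl}(E)$ as in $E$. If $(r,I)$ is a mode in $\mathrm{cl}(E)$, then $\langle -,r,I\rangle$ is a pattern of $E$.

*Proof.* Interpret each $d_p$ by its subformula and the Skolem functions by witnesses. The other claims are read off the table: a variable of $A$ is absent from $D_p$ exactly if it belongs to $\vec v$. ∎

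## 4 Access Interpolant Extraction from Unrestricted Tableaux

In this section $\Phi_{\mathsf L}$ and $\Phi_{\mathsf R}$ are sets of range-restricted clauses with no proper function symbol in common.

We read the subtableau below a node $\lnot A$ as a way of establishing $A$. When it reaches a leaf $A$, the interpolant continues with the remainder of the clause that contains $\lnot A$. This continuation is built once and shared by all such leaves. The difficulty is that different branches to these leaves have quantified different terms. We resolve it by letting the continuation depend only on terms that must have passed between the sides on *every* such branch. These can be read off the term structure.

### 4.1 The Extraction Procedure

**Definition 8 (Owner, Context, Public Term).** Constants that occur in both clause sets are *shared*. Any other function symbol or constant is *owned* by $\mathsf R$ if it occurs in $\Phi_{\mathsf R}$, and by $\mathsf L$ otherwise. A ground term has the owner of its outermost symbol. For a shared constant $c$ let $\mathrm{pub}_{\mathsf L}(c)=\mathrm{pub}_{\mathsf R}(c)=\emptyset$. For $t=f(t_1,\dots,t_k)$ owned by $S$, with $k\ge0$, let
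$$\mathrm{pub}_S(t)=\bigcup_i\mathrm{pub}_S(t_i),\qquad \mathrm{pub}_{\bar S}(t)=\{t\}\cup\mathrm{pub}_S(t).$$
A *context* $\Gamma$ is a set of ground atoms labeled with sides, written $A^S$. We write $\Gamma+A^S$ for $\Gamma\cup\{A^S\}$. Let $\mathrm{pub}(A^S)$ be the union of $\mathrm{pub}_S(t)$ over the arguments $t$ of $A$. The set of *public terms* of $\Gamma$ is $\mathrm{pub}(\Gamma)=\bigcup_{A^S\in\Gamma}\mathrm{pub}(A^S)$.

Thus a term is public if it occurs directly below a function symbol or an atom of the other side.

Fix a variable $x_t$ for each owned ground term $t$. For a ground atom $A$, let $\hat A$ be $A$ with every owned argument $t$ replaced by $x_t$. The following operation transfers $A$ to side $S$ from side $\bar S$. With
$$X=\{x_t\mid t\text{ is an argument of }A,\ t\text{ is owned by }\bar S,\ t\notin\mathrm{pub}(\Gamma+A^{\bar S})\}$$
define
$$\mathrm{tr}_{\mathsf R}(\Gamma,A,H)=\exists X\,(\hat A\land H),\qquad \mathrm{tr}_{\mathsf L}(\Gamma,A,H)=\forall X\,(\lnot\hat A\lor H).$$

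**Procedure 9 (Extraction with Shared Continuations).**

*Input:* A closed tableau for $\Phi_{\mathsf L},\Phi_{\mathsf R}$.

*Method:* Process the root with the empty context. Processing a node $N$ with context $\Gamma(N)$ yields a formula $H(N)$. Before a negative node $M$ is processed, two *continuations* $K(M,\mathsf L)$ and $K(M,\mathsf R)$ are assigned to it.

1. If $N$ is a positive leaf, let $H(N)=K(\mathrm{tgt}(N),\mathrm{side}(N))$.
2. If $N$ is a negative leaf, let $H(N)=K(N,\mathrm{side}(\mathrm{tgt}(N)))$.
3. Otherwise let the children of $N$ be $M_1,\dots,M_k,P_1,\dots,P_m$, with side $S$ and literals $\lnot A_1,\dots,\lnot A_k,B_1,\dots,B_m$. For $0\le i\le k$ put $\Gamma_i=\Gamma(N)\cup\{A_1^S,\dots,A_i^S\}$.
   - (a) Process each $P_j$ with context $\Gamma_k+B_j^S$. Let $W_k=\bigvee_jH(P_j)$ if $S=\mathsf L$, and $W_k=\bigwedge_jH(P_j)$ if $S=\mathsf R$. For $m=0$ these are $\bot$ and $\top$.
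   - (b) For $i=k,\dots,1$ in this order, set
   $$K(M_i,S)=W_i,\qquad K(M_i,\bar S)=\mathrm{tr}_S(\Gamma_{i-1},A_i,W_i),$$
   process $M_i$ with context $\Gamma_{i-1}$, and set $W_{i-1}=H(M_i)$.
   - (c) Let $H(N)=W_0$.

*Output:* $H(\text{root})$, represented as a dag.

Each node is processed once. When a leaf is reached, all negative nodes on its branch already have their continuations, so the procedure is well defined.

**Theorem 10 (Correctness and Size of the Extraction).** On a closed tableau with $n$ nodes, Procedure 9 runs in polynomial time and returns an RQFO sentence $H$ such that:

1. $\Phi_{\mathsf L}\models H$ and $\Phi_{\mathsf R}\models\lnot H$.
2. All constants of $H$ are shared.
3. If $\langle +,r,I\rangle$ is a pattern of $H$, then $r$ occurs positively in $\Phi_{\mathsf L}$, and $\Phi_{\mathsf R}$ has a mode $(r,I')$ with $I'\subseteq I$. The same holds for patterns $\langle -,r,I\rangle$ with the sides exchanged.
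4. The dag size of $H$ is at most $n+2$.

### 4.2 Correctness

We need some auxiliary notions. Let $\mathfrak M$ be a structure that interprets all symbols involved, and let $g$ be a variable assignment. The *$S$-value* of a ground term $t$ is
$$\mathrm{val}_S^g(t)=\begin{cases}g(x_t)&\text{if }t\text{ is owned by }\bar S,\\ f^{\mathfrak M}(\mathrm{val}_S^g(t_1),\dots,\mathrm{val}_S^g(t_k))&\text{otherwise, where }t=f(t_1,\dots,t_k).\end{cases}$$
A ground atom is *$S$-true* under $g$ if its predicate holds in $\mathfrak M$ of the $S$-values of its arguments.

**Lemma 11 (Public Terms and Values).**

- (i) Each member of $\mathrm{pub}(A^S)$ is in $\mathrm{pub}(A^{\bar S})$ or is an argument of $A$ owned by $\bar S$.
- (ii) If $t\in\mathrm{pub}(\Gamma)$ is owned by $S$, then $\mathrm{pub}_S(t)\subseteq\mathrm{pub}(\Gamma)$.
- (iii) If $A$ is an atom of a clause in $\Phi_S$ and $\mu$ is a grounding substitution, then $\mathrm{pub}((A\mu)^S)$ is the union of $\mathrm{pub}_S(z\mu)$ over the variables $z$ of $A$.
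- (iv) $\mathrm{val}_S^g(t)$ depends on $g$ only through those $g(x_u)$ where $u\in\mathrm{pub}_S(t)$ and $u$ is owned by $\bar S$.
- (v) If $g(x_t)=\mathrm{val}_S^g(t)$ for all arguments $t$ of $A$ owned by $S$, then $\hat A$ is true under $g$ if and only if $A$ is $S$-true under $g$.

*Proof.* For (i), an argument $t$ owned by $S$ has $\mathrm{pub}_S(t)\subseteq\mathrm{pub}_{\bar S}(t)$, and one owned by $\bar S$ has $\mathrm{pub}_S(t)=\{t\}\cup\mathrm{pub}_{\bar S}(t)$. For (ii), a term $t$ enters these sets only through the equation for $\mathrm{pub}_{\bar S}(t)$, which brings in $\mathrm{pub}_S(t)$ with it. Item (iii) holds because each function symbol of $\Phi_S$ is owned by $S$ or is a shared constant. Item (iv) follows by induction on $t$. In (v), both atoms have the same argument values. ∎

We say that a formula is *won by $\mathsf L$* if it is true and *won by $\mathsf R$* if it is false.

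**Definition 12 (Support, Correctness for a Context).** The pair $(\mathfrak M,g)$ *$S$-supports* $\Gamma$ if

- $\mathfrak M\models\Phi_S$,
- $g(x_t)=\mathrm{val}_S^g(t)$ for all $t\in\mathrm{pub}(\Gamma)$ owned by $S$, and
- $A$ is $S$-true under $g$ for all $A^S\in\Gamma$.

A formula $H$ is *correct for $\Gamma$* if its free variables are among the $x_t$ with $t\in\mathrm{pub}(\Gamma)$ and, for both sides $S$, it is won by $S$ in every pair that $S$-supports $\Gamma$.

A pair that $S$-supports a context also $S$-supports its subsets. Hence correctness is *monotone*: a formula that is correct for $\Gamma$ is correct for every $\Gamma'\supseteq\Gamma$. This is what permits sharing.

**Lemma 13 (Clause Step).** Let $\lnot A_1\lor\dots\lor\lnot A_k\lor B_1\lor\dots\lor B_m$ be a ground instance $C\mu$ of $C\in\Phi_S$, with $A_1^S,\dots,A_k^S\in\Gamma$. Let each $H_j$ be correct for $\Gamma+B_j^S$. Then $\bigvee_jH_j$ (if $S=\mathsf L$), respectively $\bigwedge_jH_j$ (if $S=\mathsf R$), is correct for $\Gamma$.

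*Proof.* By range-restriction and Lemma 11(iii), $\mathrm{pub}(\Gamma+B_j^S)=\mathrm{pub}(\Gamma)$. This gives the condition on free variables.

Let $(\mathfrak M,g)$ $S$-support $\Gamma$. Under the assignment $z\mapsto\mathrm{val}_S^g(z\mu)$, every term $t$ of $C$ has the value $\mathrm{val}_S^g(t\mu)$. Since $\mathfrak M\models C$ and all $A_i$ are $S$-true, some $B_j$ is $S$-true. The pair then $S$-supports $\Gamma+B_j^S$. So $S$ wins $H_j$, and hence the compound formula.

A pair that $\bar S$-supports $\Gamma$ also $\bar S$-supports every $\Gamma+B_j^S$. So $\bar S$ wins all $H_j$, and hence the compound formula. ∎

**Lemma 14 (Transfer Step).** If $H$ is correct for $\Gamma+A^S$, then $\mathrm{tr}_S(\Gamma,A,H)$ is correct for $\Gamma+A^{\bar S}$.

*Proof.* Put $\Delta=\Gamma+A^{\bar S}$, $P=\mathrm{pub}(\Delta)$ and $T=\{t\mid x_t\in X\}$. The members of $T$ are owned by $\bar S$ and lie outside $P$. Arguments of $A$ owned by $S$ lie in $\mathrm{pub}(A^{\bar S})\subseteq P$, and those owned by $\bar S$ lie in $P\cup T$. By Lemma 11(i),
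$$\mathrm{pub}(\Gamma+A^S)\subseteq P\cup T.\tag{1}$$
The condition on free variables follows.

Call $g'$ a *variant* of $g$ if it agrees with $g$ outside $X$. For either value of $S$, the formula $\mathrm{tr}_S(\Gamma,A,H)$ is won by $\bar S$ under $g$ if and only if some variant makes $\hat A$ true and makes $H$ won by $\bar S$.

*Case: $(\mathfrak M,g)$ $\bar S$-supports $\Delta$.* Take the variant with $g'(x_t)=\mathrm{val}_{\bar S}^g(t)$ for $t\in T$. By Lemma 11(iv) the $\bar S$-values are unchanged, as they depend only on variables for terms owned by $S$. Thus $g'(x_t)=\mathrm{val}_{\bar S}^{g'}(t)$ for all $t\in P\cup T$ owned by $\bar S$. Since $A$ is $\bar S$-true, Lemma 11(v) shows that $\hat A$ is true under $g'$. By (1), $(\mathfrak M,g')$ $\bar S$-supports $\Gamma+A^S$. So $\bar S$ wins $H$ under $g'$, as required.

*Case: $(\mathfrak M,g)$ $S$-supports $\Delta$.* Let $g'$ be any variant that makes $\hat A$ true. It agrees with $g$ on all $x_u$ with $u\in P$. By Lemma 11(ii) and (iv), each $t\in P$ owned by $S$ therefore satisfies
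$$\mathrm{val}_S^{g'}(t)=\mathrm{val}_S^g(t)=g(x_t)=g'(x_t).\tag{2}$$
For $B^S\in\Gamma$ we have $\mathrm{pub}(B^S)\subseteq P$, so $B$ remains $S$-true by Lemma 11(iv). By (2) and Lemma 11(v), $A$ is $S$-true under $g'$. By (1), every term in $\mathrm{pub}(\Gamma+A^S)$ owned by $S$ lies in $P$, so (2) applies to it. Hence $(\mathfrak M,g')$ $S$-supports $\Gamma+A^S$, and $S$ wins $H$ under $g'$. As $g'$ was arbitrary, $S$ wins $\mathrm{tr}_S(\Gamma,A,H)$ under $g$. ∎

*Proof of Theorem 10.* We show the following invariants by induction on the order in which the formulas are constructed.

- $H(N)$ is correct for $\Gamma(N)$.
- $W_i$ is correct for $\Gamma_i$.
- If $M$ has the literal $\lnot A$, then $K(M,S')$ is correct for $\Gamma(M)+A^{S'}$, for both sides $S'$.

Note that contexts grow along branches, and that a positive node with literal $A$ and side $S'$ has $A^{S'}$ in its context.

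At a positive leaf $N$ with literal $A$ we have $\Gamma(N)\supseteq\Gamma(\mathrm{tgt}(N))+A^{\mathrm{side}(N)}$, so the claim follows by monotonicity. At a negative leaf $N$ with literal $\lnot A$, the context already contains $A^{S'}$ for $S'=\mathrm{side}(\mathrm{tgt}(N))$. So $K(N,S')$ is correct for $\Gamma(N)$.

At an inner node, $W_k$ is correct for $\Gamma_k$ by Lemma 13. Suppose $W_i$ is correct for $\Gamma_i=\Gamma(M_i)+A_i^S$. This is the claim for $K(M_i,S)$, and Lemma 14 gives the claim for $K(M_i,\bar S)$. By induction, $W_{i-1}=H(M_i)$ is then correct for $\Gamma(M_i)=\Gamma_{i-1}$. Finally, $H(N)=W_0$ is correct for $\Gamma_0=\Gamma(N)$.

*Items 1 and 2.* The output is correct for the empty context. It is thus a sentence, true in all models of $\Phi_{\mathsf L}$ and false in all models of $\Phi_{\mathsf R}$. Its guards have the form $\hat A$, so their arguments are variables and shared constants.

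*Item 3.* Each quantifier of the output stems from a continuation $K(M_i,\bar S)$ that was selected at a leaf. That leaf or its target has the literal $A_i$ and side $\bar S$. So the predicate of $A_i$ occurs positively in $\Phi_{\bar S}$.

Let $C\in\Phi_S$ be the designated clause, instantiated by $\mu$. Consider an input position of its $i$-th negative literal, holding the term $s$. If $s$ is not a variable, then $s\mu$ is not owned by $\bar S$. If $s$ is a variable, then it occurs in an earlier negative literal, so $\mathrm{pub}_S(s\mu)\subseteq\mathrm{pub}(\Gamma_{i-1})$ by Lemma 11(iii). In that case $s\mu$ is public whenever it is owned by $\bar S$. Either way, this position of $\hat A_i$ does not hold a member of $X$. The quantifier is existential for $S=\mathsf R$ and universal for $S=\mathsf L$, which gives item 3.

*Item 4.* Apart from $\top$ and $\bot$, the procedure creates one quantified formula per negative node and at most one binary connective per positive node. Contexts consist of atoms of the tableau, and public terms are subterms of these, so the running time is polynomial. ∎

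Our main result follows.

**Theorem 15 (Access Interpolation from Unrestricted Tableaux).** Let $F,G$ be RQFO sentences. From any closed tableau for $F$ and $G$ with $n$ nodes, an access interpolant of dag size at most $n+2$ can be computed in polynomial time.

*Proof.* The sets $\mathrm{cl}(F)$ and $\mathrm{cl}(\lnot G)$ are range-restricted and share no definers or Skolem functions. Let $H$ be given by Theorem 10. Its predicates and constants occur in both sets, hence in both $F$ and $G$. By Proposition 7, $F\models H$ and $\lnot G\models\lnot H$.

Let $\langle +,r,I\rangle$ be a pattern of $H$. By Theorem 10(3) and Proposition 7, $r$ occurs positively in $F$, and $\lnot G$ has a pattern $\langle -,r,I'\rangle$ with $I'\subseteq I$. So $G$ has the covering pattern $\langle +,r,I'\rangle$, and $r$ occurs positively in $G$. Universal patterns are symmetric. Since predicates occur in $H$ only in guards, conditions 2 and 3 of Definition 2 hold. ∎

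**Example 16 (A Chain of Alternatives).** Let $\Psi_{\mathsf L}$ consist of the clauses $r_i(c_{i-1},c_i)\lor s_i(c_{i-1},c_i)$ for $1\le i\le\ell$. Let $\Psi_{\mathsf R}$ consist of $p_0(c_0)$, $\lnot p_\ell(x)$ and, for $1\le i\le\ell$,
$$\lnot p_{i-1}(x)\lor q_i(x),\qquad\lnot q_i(x)\lor\lnot r_i(x,y)\lor p_i(y),\qquad\lnot q_i(x)\lor\lnot s_i(x,y)\lor p_i(y).$$
Only $c_0$ is shared. A closed tableau with $10\ell+2$ nodes is built as follows.

- Expand the root with $\lnot p_\ell(c_\ell)$.
- For $i\ge1$, expand $\lnot p_i(c_i)$ with $\lnot p_{i-1}(c_{i-1})\lor q_i(c_{i-1})$.
- Expand $q_i(c_{i-1})$ with the $i$-th clause of $\Psi_{\mathsf L}$. Expand both children with the matching three-literal clause, whose literals are all closed.
- Expand $\lnot p_0(c_0)$ with $p_0(c_0)$.

Write $x_i$ for $x_{c_i}$ if $i\ge1$, and let $x_0$ stand for $c_0$. The procedure assigns the continuation $H_i$ for side $\mathsf R$ to the node $\lnot p_i(c_i)$, where $H_\ell=\top$ and
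$$H_{i-1}=\exists x_i\,(r_i(x_{i-1},x_i)\land H_i)\ \lor\ \exists x_i\,(s_i(x_{i-1},x_i)\land H_i).$$
It returns $H_0$.

## 5 Sharing Is Necessary

We specify the inputs for the lower bounds by clauses. For a range-restricted clause $C$ without proper function symbols let
$$[C]=\forall\vec v_1\,(\lnot A_1\lor\dots\forall\vec v_k\,(\lnot A_k\lor B)\dots).$$
Here $\vec v_i$ contains the variables that first occur in $A_i$, and $B$ is the disjunction of the formulas $\exists\emptyset\,(B_j\land\top)$, or $\bot$ if $m=0$. For a set $\Psi$ of such clauses let $[\Psi]$ be the conjunction of the $[C]$. This RQFO sentence is equivalent to $\Psi$, and its universal patterns are given by the modes of $\Psi$.

**Lemma 17 (Passing to Definitional Clauses).** Let $F=[\Psi_{\mathsf L}]$ and $G=\lnot[\Psi_{\mathsf R}]$. A closed tableau for $\Psi_{\mathsf L},\Psi_{\mathsf R}$ with $n$ nodes yields one for $F$ and $G$ with $O(n+|\Psi_{\mathsf L}|+|\Psi_{\mathsf R}|)$ nodes. A ground resolution refutation of $\Psi_{\mathsf L}\cup\Psi_{\mathsf R}$ yields one for $F$ and $G$ whose size is polynomial in the sizes of that refutation and of $F$ and $G$.

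*Proof.* Use the two root definers and the clauses for conjunctions to put the nullary definers of all $[C]$ on one initial branch. Replace each expansion with $C\mu$ by expansions that follow the structure of $[C]$ from the top. Each of these has a negated definer as its first literal, which is closed at once. The remaining open leaves carry exactly the literals of $C\mu$, and the original subtableaux are attached there. For resolution, resolving the same clause instances upon their definer atoms derives $C\mu$. ∎

**Theorem 18 (Lower Bound on Tree Size).** For each $\ell\ge1$ there are RQFO sentences $F_\ell,G_\ell$ of size $O(\ell)$ with a closed tableau of $O(\ell)$ nodes, such that every access interpolant has at least $2^\ell$ quantifier occurrences and dag size at least $2\ell$.

*Proof.* Take $F_\ell=[\Psi_{\mathsf L}]$ and $G_\ell=\lnot[\Psi_{\mathsf R}]$ from Example 16. The tableau is given by Lemma 17. Let $H$ be an access interpolant. Its guards have predicates among the $r_i,s_i$, its only possible constant is $c_0$, and the first argument of a guard is never bound by that guard's own quantifier.

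Fix $w=w_1\dots w_\ell$ with $w_i\in\{r_i,s_i\}$. Let $\mathfrak M_w$ have domain $\{0,\dots,\ell\}$, with $c_i$ denoting $i$, $w_i$ denoting $\{(i-1,i)\}$, and the other binary predicates empty. It satisfies $F_\ell$.

Obtain $\mathfrak M'_w$ by making $w_\ell$ empty. It satisfies $\lnot G_\ell$ when we interpret $p_i$ by $\{i\}$ for $i<\ell$, $p_\ell$ by $\emptyset$, and $q_i$ by $\{i-1\}$. So $H$ is true in $\mathfrak M_w$ and false in $\mathfrak M'_w$.

Descend from the root of $H$, maintaining a subformula occurrence and an assignment on which the two structures disagree. At $\land$ or $\lor$, pass to a child with a disagreement. At a quantifier whose guard predicate is not $w_\ell$, the guard has the same solutions in both structures. Pass to the body with a solution on which they disagree. The descent cannot reach $\top$ or $\bot$, so it stops at a quantifier with guard predicate $w_\ell$. This guard has a solution in $\mathfrak M_w$, since otherwise the structures would agree.

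Every guard on this path has a solution in $\mathfrak M_w$, so its predicate belongs to $w$. A guard with predicate $w_j$ needs the value $j-1$ as its first argument, and the only value it can assign to a variable is $j$. Initially only the value $0$ is available. The last guard needs the value $\ell-1$, so all of $w_1,\dots,w_{\ell-1}$ occur before it.

The set of guard predicates on the path is thus exactly $\{w_1,\dots,w_\ell\}$. Different $w$ therefore lead to different quantifier occurrences, and all $2\ell$ binary predicates occur as guards. ∎

With Theorem 15, the worst-case dag size is $\Theta(n)$ and the worst-case tree size is $2^{\Theta(n)}$. The blow-up is caused by relativization, since $\exists x_1\dots x_\ell\bigwedge_i(r_i(x_{i-1},x_i)\lor s_i(x_{i-1},x_i))$ is a Craig-Lyndon interpolant of linear tree size.

**Corollary 19 (Cost of Restructuring).** Every closed tableau for $F_\ell$ and $G_\ell$ whose negative nodes are all leaves has at least $2^\ell$ nodes. This holds in particular for every ACI-tableau.

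*Proof.* Such a tableau has no positive leaves. Procedure 9 then selects one continuation per negative node and uses no constructed formula twice. The output has at most one quantifier occurrence per negative node, and Theorem 18 applies. ∎

## 6 Access Interpolation from Resolution Proofs

A *ground resolution refutation* derives the empty clause by propositional resolution from ground instances of the input clauses. Here clauses are treated as sets. The refutation is *tree-like* if each derived clause is used at most once. We begin with two upper bounds.

**Corollary 20 (Tree-Like Resolution).** Suppose that no predicate occurs positively in both $F$ and $\lnot G$. From a tree-like ground resolution refutation for $F$ and $G$ of size $n$, an access interpolant of dag size $O(n)$ can be computed in polynomial time.

*Proof.* Each predicate $r$ that is resolved upon occurs positively in exactly one of $\mathrm{cl}(F)$ and $\mathrm{cl}(\lnot G)$. Add the range-restricted tautology $\lnot r(\vec z)\lor r(\vec z)$ to that set.

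Read the refutation from its root as a tableau, as in [15]. A step upon $A$ becomes an expansion with $\lnot A\lor A$, and each input clause is attached at the branch that falsifies it. This gives a closed tableau with $O(n)$ nodes, to which Theorem 10 applies.

The tautologies change neither the models nor the sets of positively occurring predicates. Their modes play no role in Theorem 10(3), because $r$ does not occur positively on the other side. The proof of Theorem 15 therefore goes through. ∎

**Proposition 21 (General Upper Bound).** If $F$ and $G$ have a ground resolution refutation of size $n$, then they have an access interpolant of dag size $2^{O(n)}$.

*Proof.* The input instances used are unsatisfiable and have at most $n$ atoms. Expand each open branch with an instance that is false when exactly the atoms occurring positively on the branch are true. The negative children are closed. There are at most two positive children, and each adds a new atom. The resulting closed tableau has $2^{O(n)}$ nodes, and Theorem 15 applies. ∎

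An exponential bound cannot be avoided.

**Theorem 22 (No Feasible Access Interpolation for Resolution).** There are RQFO sentences $F_\ell,G_\ell$ of size polynomial in $\ell$, with no predicate occurring positively in both $F_\ell$ and $\lnot G_\ell$, such that:

1. They have a ground resolution refutation of polynomial size.
2. They have a Craig-Lyndon interpolant of polynomial dag size.
3. Every access interpolant has dag size $2^{\Omega(\ell)}$.

The proof uses two published results. We write a propositional clause over $v_1,\dots,v_\nu$ as a set of pairs $(i,b)$, each standing for the literal "$v_i=b$". The *width* of a refutation is the largest number of literals in one of its clauses.

**Fact A (Bonet and Galesi [4]).** There are unsatisfiable 3-CNF formulas $\varphi_\ell$ with $O(\ell^2)$ variables that have resolution refutations of size polynomial in $\ell$, but whose refutations all have width $\Omega(\ell)$.

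Let $\varphi$ be an unsatisfiable CNF formula with $\nu$ variables. Write $[m]=\{1,\dots,m\}$, and put $\mathcal X=[m]^\nu$ and $\mathcal Y=\{0,1\}^{[\nu]\times[m]}$. A pair $(x,y)\in\mathcal X\times\mathcal Y$ *encodes* the assignment $v_i\mapsto y_{i,x_i}$. A *rectangle dag* for $\varphi$ and $m$ is a rooted dag of out-degree at most two whose nodes are labeled with sets $\mathcal X'\times\mathcal Y'\subseteq\mathcal X\times\mathcal Y$, subject to three conditions:

- The root is labeled with $\mathcal X\times\mathcal Y$.
- The label of an inner node is contained in the union of the labels of its children.
- For each leaf, some clause of $\varphi$ is falsified by all assignments encoded in its label.

**Fact B (Garg, Göös, Kamath and Sokolov [8]).** There is a constant $\delta$ such that, for $m=\nu^\delta$, every rectangle dag for $\varphi$ and $m$ has $\nu^{\Omega(w)}$ nodes, where $w$ is the least width of a resolution refutation of $\varphi$.

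*Proof of Theorem 22.* Let $\varphi=\varphi_\ell$ be as in Fact A, and let $m$ be as in Fact B. We may assume that $\varphi$ and its short refutation contain no tautological clauses.

We use nullary predicates $a_{ij}$ and $e_{C,J}$, unary predicates $p$, $q$ and $u_{ij}$, and constants $c_{ijb}$. Here $i\in[\nu]$, $j\in[m]$, $b\in\{0,1\}$, $C$ is a clause of $\varphi$, and $J$ maps the indices of the variables of $C$ to $[m]$. The set $\Psi_{\mathsf L}$ consists of the clauses
$$\begin{array}{ll}
\text{(a)} & a_{i1}\lor\dots\lor a_{im}\\
\text{(b)} & \lnot a_{ij}\lor\lnot a_{ij'}\quad(j\ne j')\\
\text{(c)} & \bigvee_{(i,b)\in C}\lnot a_{i,J(i)}\ \lor\ e_{C,J}\\
\text{(d)} & \lnot p(z)\lor\lnot a_{ij}\lor u_{ij}(z)\\
\text{(e)} & \lnot u_{ij}(z)\lor a_{ij}\\
\text{(f)} & \lnot u_{ij}(z)\lor q(z),
\end{array}$$
and $\Psi_{\mathsf R}$ consists of the clauses
$$\begin{array}{ll}
\text{(g)} & \lnot q(c_{ij0})\lor\lnot q(c_{ij1})\\
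\text{(h)} & \lnot e_{C,J}\ \lor\ \bigvee_{(i,b)\in C}p(c_{i,J(i),b}).
\end{array}$$
Let $F_\ell=[\Psi_{\mathsf L}]$ and $G_\ell=\lnot[\Psi_{\mathsf R}]$. These have polynomial size. The only predicate occurring positively in $\Psi_{\mathsf R}$ is $p$, which does not occur positively in $\Psi_{\mathsf L}$.

*Item 1.* Write $U_{ijb}$ for $u_{ij}(c_{ijb})$. For a clause $C$ over the $v_i$ let
$$C^*=\bigvee_{(i,b)\in C}\ \bigvee_{j\in[m]}U_{ijb}.$$
We derive $C^*$ for every clause $C$ of the short refutation of $\varphi$.

Let $C\in\varphi$. For each $J$, the clauses (c), (h) and instances of (d) yield $\bigvee_{(i,b)\in C}(\lnot a_{i,J(i)}\lor U_{i,J(i),b})$. Resolving with (a), for one variable of $C$ at a time, gives $C^*$ in $O(m^3)$ steps.

Each clause $\lnot U_{ij0}\lor\lnot U_{ij'1}$ is derivable in two steps: from (e) and (b) if $j\neq j'$, and from (f) and (g) if $j=j'$. Now consider a resolution step with premises $C_0\cup\{(i,0)\}$ and $C_1\cup\{(i,1)\}$. For each $j'$, resolving the translation of the first premise with $m$ of these binary clauses gives $C_0^*\lor\lnot U_{ij'1}$. Resolving the $m$ results with the translation of the second premise gives $(C_0\cup C_1)^*$.

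The translation of the empty clause is empty, and all derived clauses have $O(\nu m)$ literals. So $\Psi_{\mathsf L}\cup\Psi_{\mathsf R}$ has a polynomial-size ground refutation. Item 1 follows by Lemma 17.

*Item 2.* Apply McMillan's interpolation algorithm [12] to this refutation. It gives a ground interpolant of polynomial dag size, built with $\land$ and $\lor$ from $\top$, $\bot$ and the literals of $\mathsf L$-clauses whose atoms occur on both sides. These literals have the forms $e_{C,J}$, $\lnot p(c_{ijb})$ and $q(c_{ijb})$. The constants do not occur in $F_\ell$, so replacing them with universally quantified variables yields a Craig-Lyndon interpolant.

*Item 3.* Let $H$ be an access interpolant. By Definition 2 it has no constants, and its quantified subformulas have the forms
$$\forall\vec v\,(\lnot p(z)\lor H'),\qquad\exists\emptyset\,(q(z)\land H'),\qquad\exists\emptyset\,(e_{C,J}\land H').$$
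Replace the first two forms by $H'$ and the third by $e_{C,J}\land H'$. This turns the dag of $H$ into a monotone circuit $h$ with inputs $e_{C,J}$. Its number of gates, counting inputs, is at most twice the dag size of $H$.

Consider a structure in which $p$ and $q$ denote the same nonempty set. By induction, each subformula of $H$ has the value of its gate under every assignment of its free variables into that set. In particular, $H$ and $h$ have the same value in the structure. We use two families of such structures.

- For $x\in\mathcal X$, let $\mathfrak M_x$ have one element, which satisfies $p$ and $q$. Let $a_{ij}$ and $u_{ij}$ hold iff $x_i=j$. Let $e_{C,J}$ hold iff $J(i)=x_i$ for all $(i,b)\in C$. Then $\mathfrak M_x\models\Psi_{\mathsf L}$, so $h$ is true in $\mathfrak M_x$.
- For $y\in\mathcal Y$, let $\mathfrak N_y$ have domain $\{0,1\}$, with $p$ and $q$ denoting $\{1\}$. Let $c_{ijb}$ denote $1$ iff $y_{ij}=b$. Let $e_{C,J}$ hold iff $y_{i,J(i)}=b$ for some $(i,b)\in C$. Then $\mathfrak N_y\models\Psi_{\mathsf R}$, so $h$ is false in $\mathfrak N_y$.

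Label each gate $\gamma$ of $h$ with
$$\{x\mid\gamma\text{ is true in }\mathfrak M_x\}\times\{y\mid\gamma\text{ is false in }\mathfrak N_y\}.$$
The output gate gets $\mathcal X\times\mathcal Y$. The label of a conjunction or disjunction is contained in the union of the labels of its two inputs. Constant gates get the empty set. If $(x,y)$ is in the label of $e_{C,J}$, then $y_{i,x_i}\ne b$ for all $(i,b)\in C$, so the encoded assignment falsifies $C$.

We have obtained a rectangle dag for $\varphi$ and $m$. By Facts A and B it has $2^{\Omega(\ell)}$ nodes. ∎

In the structures $\mathfrak N_y$, the short proof reasons about whether the elements $c_{ijb}$ satisfy $p$ and $q$. A Craig-Lyndon interpolant can quantify over these elements and test them. An access interpolant can reach only elements that satisfy $p$, and these all look alike.

## 7 Related Work

The existence of access interpolants, and their efficient extraction from suitable non-clausal tableaux, are due to Benedikt, Leblay, ten Cate and Tsamoura [3]; see also the surveys [2,6]. The clausal setting, the clausification and two-sided tableaux come from Wernhard [14], whose extraction theorem is the closest earlier result. Theorem 15 drops its three structural hypotheses. By Corollary 19, it applies directly to tableaux that are exponentially smaller than any to which the earlier theorem applies.

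Procedure 9 can be seen as performing the restructuring of [14,16] with references in place of copies. At the propositional level, its processing order is that of the known simulation of tree-like proofs by dag-like negative resolution (see [5] for these refinements). It is also related to the folding operations of Letz, Mayr and Goller [11]. The new ingredient is the treatment of quantifiers through public terms, which keeps one shared subformula correct below different quantifiers. Representing terms by variables that are quantified according to their side goes back to interpolant lifting [9,15].

Example 16 is modeled on the succinctness of unions of modalities [7]. Feasible interpolation for propositional resolution is due to Krajíček and to Pudlák; see [10]. Atserias, Bonet and Esteban [1] showed that its monotone form fails once clauses may contain conjunctions of two literals. Theorem 22 follows this idea, with each $U_{ijb}$ playing the role of such a conjunction. Its combinatorial hardness comes entirely from [4,8], and the passage from monotone circuits to rectangle dags goes back to Razborov [13].

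## 8 Refinements and Issues

### 8.1 Preprocessing

Theorem 10 does not depend on the clause forms of Definition 6. It allows any number of negative literals with shared predicates in a clause, a case raised as an issue in [14, Sect. 13]. Each side may be replaced by range-restricted consequences over its own symbols. The patterns of the interpolant are then governed by the modes of the new clauses.

### 8.2 Horn Interpolants

If $\Phi_{\mathsf L}$ is Horn, then step 3(a) creates no binary disjunction. The output is built from $\top$, $\bot$, $\land$, $\exists X\,(A\land\cdot)$ and $\forall X\,(\lnot A\lor\cdot)$, so it is equivalent to a Horn sentence. For the clause sets of Theorem 10, Horn interpolation in this nested form thus needs no hyper conversion either.

### 8.3 Open Cases

We do not know whether Corollary 20 holds when a predicate occurs positively on both sides. The positive branch of a cut then does not determine which side established the atom.

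For general ground resolution, a gap remains between the lower bound $2^{n^{\Omega(1)}}$ and the upper bound $2^{O(n)}$. The lower bound uses the polarity constraints of Definition 2 and concerns plain sharing of subformulas. It makes no claim about plan languages with additional state, such as Boolean registers.

## 9 Conclusion

Access interpolation does not require clausal tableaux of any special shape. Every closed clausal tableau yields an access interpolant of linear dag size. The exponential cost of restructuring is unavoidable if a restricted tableau or a formula written as a tree is required, and it disappears once subformulas may be shared. For ground resolution even sharing does not help. In this precise sense, clausal tableaux support access interpolation better than resolution does.
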